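\documentclass[11pt,a4paper]{article}

\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\title{Computing Asymptotically Optimal Hitting Set Kernels\\ in Constant Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand\AC{\mathrm{AC}^0}
\newcommand\HS{p_{k,d}\text{-}\textnormal{\textsc{hitting-set}}}
\newcommand\Ex{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\est{est}
\DeclareMathOperator\clash{clash}

\begin{document}
\maketitle

\begin{abstract}
  How many hyperedges of a hypergraph do we have to keep if its hitting
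  sets of size at most~$k$ are to stay the same? For hyperedges of size
  at most~$d$, the worst-case answer is $\binom{k+d}{d}$ by a theorem of
  Bollob\'as, and linear algebra finds such a kernel in polynomial time.
  Bannach and Tantau showed that a kernel can also be found in constant
  parallel time, although an exponentially large one. Polynomial size
  was later achieved for fixed~$d$. We prove that a single uniform
  $\AC$-circuit family selects a kernel of $(1+o(1))\binom{k+d}{d}$
  hyperedges, for all $k$ and~$d$. We also prove that no $\AC$-circuit
  family can avoid the $o(1)$ term. Our algorithm derandomizes the
  permutation proof of Bollob\'as' theorem. The decision to delete a
  hyperedge turns out to depend only on very similar hyperedges, which
  lets us perform an unbounded number of deletion rounds at once.
\end{abstract}

\section{Introduction}

A \emph{hitting set} of a hypergraph $H=(V,E)$ is a set of vertices that
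intersects every hyperedge. When we search for a hitting set of at most
$k$ vertices (a \emph{size-$k$ hitting set,} for short), most hyperedges
are redundant: the instance can be shrunk to a \emph{kernel} whose size
is bounded in terms of $k$ and the largest hyperedge size $d=d(H)$.
Sunflowers give kernels with about $d!\,k^d$ hyperedges~\cite{FlumG06}.
Representative families, computed by linear algebra,
give~\cite{KratschW20,FominLPS16}
\[
  B=\binom{k+d}{d}
\]
hyperedges. No smaller number works for all inputs if we may only delete
hyperedges and must preserve the size-$k$ hitting sets.

Parallel algorithms have so far produced larger kernels. Chen, Flum, and
Huang~\cite{ChenFH17} computed kernels in parallel time $O(d)$. Bannach
and Tantau~\cite{BannachT18} then constructed one uniform $\AC$-circuit
family that works for all $k$ and $d$, preserves the size-$k$ hitting
sets, and outputs at most $f(k,d)$ hyperedges. Their circuits leave the
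input untouched unless it is long enough to pay for a very large color
coding, so their proof gives an $f$ that is at least exponential
in~$k^d$. Bannach, Skambath, and Tantau~\cite{BannachST20} obtained
$\AC$-kernels of polynomial size for fixed~$d$, by parallelizing a
reduction rule whose sequential guarantee is $k^d$ hyperedges. This
leaves the question of how much kernel size we really have to give up
for constant parallel time.

\paragraph*{Our Contributions.}

We show that only a lower-order term has to be given up, even when $d$
is part of the input.

\begin{problem}{$\HS$}
  \begin{description}\parskip0pt\itemsep0pt
  \item[Instance:] A pair $(H,k)$ of a hypergraph and a natural number.
  \item[Parameter:] $k+d(H)$
  \item[Question:] Can all hyperedges of $H$ be hit using at most $k$ vertices?
  \end{description}
\end{problem}

\begin{theorem}[Main Theorem]\label{thm-main}
  One \textsc{dlogtime}-uniform $\AC$-circuit family does the following.
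  Given a hypergraph $H=(V,E)$ and a number $k$, encoded by $n$ bits, it
  selects $E'\subseteq E$ such that the size-$k$ hitting sets of
  $(V,E')$ are exactly those of $H$ and, for $d=d(H)$,
  \[
    |E'|\le\bigl(1+\varepsilon(n)\bigr)\binom{k+d}{d},
    \qquad\text{where }\varepsilon(n)=O\bigl((\log\log n)^{-1/14}\bigr).
  \]
\end{theorem}

Both the depth of the circuits and the exponent of their size are
absolute constants. We may take $\varepsilon$ to be non-increasing. Since
$|E|\le n$, we then also have $|E'|\le(1+\varepsilon(B))B$, which is a
bound in terms of the parameters alone. For fixed $d$ it is
$(1+o(1))k^d/d!$; for vertex cover, it is $(\frac12+o(1))k^2$.

\begin{corollary}[Small Kernels in Constant Time]\label{cor-main}
  $\HS$ has a kernelization in \textsc{dlogtime}-uniform $\AC$ whose
  output has at most $(1+\varepsilon(B))B$ hyperedges and $B^{O(1)}$ bits.
\end{corollary}

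The statement one would like best has $B$ in place of $(1+o(1))B$. We
prove it for inputs with $(k+d)^k\le n^{O(1)}$ in
Lemma~\ref{lem-exact}, which also gives a short new proof of the main
theorem of~\cite{BannachT18}. In general, however, it is false:

\begin{theorem}[Lower Bounds]\label{thm-lower}\leavevmode
  \begin{enumerate}
  \item For all $k,d\ge1$ there is a $d$-uniform hypergraph with $B$
    hyperedges, none of which can be deleted without changing the
    size-$k$ hitting sets.
  \item For all $k\ge2$ and $d\ge1$ there is a $d$-uniform hypergraph
    such that every hypergraph with the same vertices and the same
    size-$k$ hitting sets has at least $(1-O(\frac{\log k}{k}))B$
    hyperedges.
  \item Fix $d\ge1$ and a possibly non-uniform $\AC$-circuit family that
    maps each $(H,k)$ with $d(H)\le d$ to a hypergraph with the same
    vertices and the same size-$k$ hitting sets. Then there is a $c$
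    such that, for infinitely many $n$, some input of length $n$ yields
    more than $(1+(\log n)^{-c})B$ hyperedges.
  \end{enumerate}
\end{theorem}

If $k$ or $d$ is very small compared to $\log n$, the Main Theorem follows
from hashing and sampling. The real work is needed when neither is. We
then let the vertices arrive in random order. A hyperedge that cannot be
deleted is the unique first one to be completed with probability at
least $1/B$. So we can delete hyperedges that win this race less often,
one after the other, and at most $B$ will remain.

Two ideas bring this process down to constant depth. The first is a
constant-depth reduction from $xB$ to $O(B\log x)$ hyperedges. After
three applications, a slowly growing number of deletion rounds is enough.
The second idea is \emph{locality:} once $o(B)$ hyperedges have been set
aside, a hyperedge only has to be compared to hyperedges that differ from
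it in about $d^{0.6}$ vertices or fewer. These have such short names that
the whole relevant history of a hyperedge, over all rounds, fits into
$O(\log n)$ bits. A circuit can try all histories in parallel.

\paragraph*{Related Work.}

The bound $B$ is due to Bollob\'as~\cite{Bollobas65}; for the proof by
permutations see Katona~\cite{Katona74}. For fixed $d\ge2$, the exponent
$d$ is optimal for arbitrary polynomial-time kernelizations unless
$\mathrm{coNP}\subseteq\mathrm{NP}/\mathrm{poly}$~\cite{DellM14}. Sheng and
Xiao~\cite{ShengX26} recently reduced the number of \emph{vertices} in a
kernel by re-encoding the instance, which is a different objective.
Trade-offs between depth and kernel size are studied
in~\cite{BannachT18b}. Fafianie and Kratsch~\cite{FafianieK15} compute
kernels with $(k+1)^d$ hyperedges in logarithmic space and remark that it
is unclear whether the approach leading to $B$ hyperedges can be made to
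work in that setting. Theorem~\ref{thm-main} achieves $(1+o(1))B$ there,
since uniform $\AC$ is contained in logarithmic space.

Several of our tools have well-known ancestors. Guessing hash values
instead of vertices is a form of color coding~\cite{AlonYZ95}, and the
aim of collapsing many rounds into one guess is taken
from~\cite{BannachT18}. Keeping the first hyperedge inside each set of a
suitable collection is how Fomin et al.~\cite{FominLPS16} compute
representative families of set systems. Our use of hyperedge samples is
in the spirit of Clarkson~\cite{Clarkson95}, and simulating a greedy
process locally goes back to work such as~\cite{NguyenO08}. The orders we
need are approximately $k$-min-wise independent in the sense
of~\cite{FeigenblatPS11}; see also~\cite{Indyk01,ChenHL25,Wang26}. As we
need a particular seed length and evaluation in uniform $\AC$, we prove a
suitable version, using moment bounds and truncated inclusion--exclusion
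as in~\cite{EvenGLNV98,Indyk01}.

\paragraph*{Organization of This Paper.}

Section~\ref{sec-prelim} collects the facts we rely on.
Section~\ref{sec-small} treats small $k$ and small $d$.
Section~\ref{sec-orders} derandomizes the random order, and
Section~\ref{sec-large} uses it to handle the remaining parameters and to
prove the Main Theorem. The lower bounds are proved in
Section~\ref{sec-lower}.

\section{Preliminaries}\label{sec-prelim}

A hypergraph is encoded by an incidence matrix with a flag for each row
that says whether the row is present. Of several equal present rows only
the first counts. We identify hyperedges with their row numbers, which
orders them. Throughout, $n$ is the input length, $L=\lceil\log_2n\rceil$,
$d=d(H)$, and $B=\binom{k+d}{d}$. We assume that $n$ exceeds a suitable
absolute constant, since shorter inputs can be handled by table look-up.
Fractional powers are tacitly rounded. We often use
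$\binom{a+b}{a}\ge(1+b/a)^a$, which gives $B\ge2^{\min(k,d)}$, and
$\binom{ca+b}{b}\le\binom{a+b}{b}^c$ for integers $c\ge1$.

A vertex set \emph{misses} a hyperedge if it is disjoint from it, and it
\emph{hits} $S\subseteq E$ if it misses no member of~$S$. We say that $S$
\emph{represents} $E$ if every set of at most $k$ vertices that hits $S$
also hits~$E$. This relation is transitive. Our task is to compute a small
representing set.

\begin{fact}[Skew Bollob\'as Theorem, \cite{Frankl82,Kalai84}]\label{fact-skew}
  Let $e_1,\dots,e_m$ be sets of size at most $d$ and $X_1,\dots,X_m$ sets
  of size at most $k$. If $e_i\cap X_i=\emptyset$ for all $i$ and
  $e_i\cap X_j\ne\emptyset$ for all $i<j$, then $m\le\binom{k+d}{d}$.
\end{fact}

From now on, ``computing'' means computing by a \textsc{dlogtime}-uniform
circuit family of constant depth, unbounded fan-in, and size $n^{O(1)}$.
This is the same as first-order definability with built-in
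arithmetic~\cite{BarringtonIS90}. In particular, we can compose a constant
number of computations, do arithmetic on $O(\log n)$-bit numbers, and try
all strings of $O(\log n)$ bits in parallel.

\begin{fact}[Counting in Constant Depth]\label{fact-count}
  For every constant $c$ we can compute
  \begin{enumerate}
  \item whether a string of length $n^c$ has at most $L^c$ ones and, if so,
    their exact number~\cite{DurandLM07},
  \item iterated products and quotients of numbers with at most $L^c$ bits
    in total~\cite{HesseAB02}, and
  \item the number of ones in a string of length $n^c$, up to a factor of
    $1\pm L^{-c}$~\cite{Ajtai93}.
  \end{enumerate}
\end{fact}

We use the third item in two ways. First, for a count or a rescaled count
$y$, the \emph{test $y\gtrsim\alpha$} is a computable test that succeeds if
$y\ge\alpha$ and fails if $y\le(1-1/L)\alpha$. Second, suppose a set is
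computed from a random string of $O(\log n)$ bits. By \emph{trying all
choices} and taking one with the least approximate size, we obtain a set
whose size is at most $1+1/L$ times the expected size.

\begin{fact}[Hashing, \cite{FredmanKS84}]\label{fact-hash}
  For a prime $p$ and distinct $u,v\in\{1,\dots,p-1\}$, the map
  $x\mapsto(\alpha x\bmod p)\bmod M$ agrees on $u$ and $v$ for at most a
  $2/M$ fraction of all $\alpha\in\{1,\dots,p-1\}$. Moreover, any $M$
  distinct numbers from $\{1,\dots,n\}$ have distinct residues modulo some
  $q=O(M^2L)$.
\end{fact}

\begin{fact}[Moment Bound, see \cite{BellareR94}]\label{fact-moment}
  There is a constant $c_0$ such that, for even $m$, every sum $Y$ of
  $m$-wise independent indicator variables with mean $\mu=\Ex Y$ satisfies
  $\Ex(Y-\mu)^m\le(c_0m(\mu+m))^{m/2}$.
\end{fact}

A \emph{subcube} is an event that prescribes the values of some bits.

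\begin{fact}[Small-Bias Spaces, \cite{AlonGHP92}]\label{fact-bias}
  Let $P>N$ be an odd prime and let $s\in\mathbb Z_P$ be uniform. For
  $i\in\{1,\dots,N\}$, let the $i$th bit say whether $s+i$ is a square
  modulo~$P$. Then the probability of every subcube is within $2N/\sqrt P$
  of its probability under independent fair bits.
\end{fact}

Our vertex sets will have size at most $3n$. We apply
Fact~\ref{fact-bias} with $N=|V|L^2$, give $L^2$ of the bits to each
vertex~$v$, and read them as the binary digits of a \emph{time}
$t(v)\in[0,1)$. Each of the $P$ resulting maps $t$ is called a
\emph{schedule.} We write $t(A)=\max_{v\in A}t(v)$. The prime
$P=n^{O(1)}$ is chosen so that $2N/\sqrt P\le n^{-C}$ for a sufficiently
large absolute constant~$C$. The table of all schedules is computable.

Unless stated otherwise, $\Pr$ and $\Ex$ refer to a uniformly chosen
schedule. The word \emph{ideal} and the symbols $\Pr^*$ and $\Ex^*$ refer to
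independent uniform times in $[0,1)$. A function has \emph{weight} at
most~$w$ if it is a linear combination of indicators of subcubes whose
coefficients have absolute values summing to at most~$w$. Weight is
subadditive and submultiplicative, and
\begin{equation}\label{eq-weight}
  |\Ex\phi-\Ex^*\phi|\le w\,n^{-C}\qquad\text{if $\phi$ has weight at most $w$.}
\end{equation}
Note that ``$t(v)<\sigma$'' is a subcube for every power of two
$\sigma\in[2^{-L^2},1]$.

\section{Kernelization Algorithms for Small Parameters}\label{sec-small}

We assume $k,d\ge1$ and begin with a standard way of choosing a
representing set.

\begin{definition}[Essential Hyperedges]
  A hyperedge is \emph{$k$-essential in $E$} if it is the first hyperedge
  of $E$ missed by some set of at most $k$ vertices.
\end{definition}

The $k$-essential hyperedges clearly represent $E$, and by
Fact~\ref{fact-skew} there are at most $B$ of them. Each hyperedge can be
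examined independently of the decisions about the others, but examining
it means solving a hitting set problem.

\subsection{Small Hitting Sets}

\begin{lemma}[Computing Essential Hyperedges]\label{lem-exact}
  For every constant $c$, the set of $k$-essential hyperedges is computable
  on inputs with $(k+d)^k\le n^c$.
\end{lemma}

\begin{proof}
  A hyperedge $e$ is $k$-essential if, and only if,
  $G=\{f\setminus e\mid f\in E,\ f<e\}$ has a size-$k$ hitting set. For
  $Z\subseteq V$ let
  \[
    X(Z)=\{v\mid g\cap Z=\{v\}\text{ for some }g\in G\}.
  \]
  Fix a prime $p$ with $|V|<p\le2|V|$. We try all sets of the form
  $Z=\{v\mid(\alpha v\bmod p)\bmod M\in\{y_1,\dots,y_k\}\}$ with $\alpha<p$,
  $M^k\le n^{4c}$, and $y_1,\dots,y_k<M$. Each is described by $O(\log n)$
  bits. We accept if some $X(Z)$ hits $G$ and has at most $k$ elements,
  which we can check since $k\le cL$.

  It remains to show that we accept whenever $G$ has a size-$k$ hitting
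  set. Let $X$ be an inclusion-minimal one. For each $x\in X$ there is a
  $g_x\in G$ with $g_x\cap X=\{x\}$. The union of the $g_x$ has at most $kd$
  elements, so for $M=(k+d)^4$ some $\alpha$ hashes it injectively by
  Fact~\ref{fact-hash}. Let the $y_i$ list the hash values of~$X$ (if $X$ is
  empty, so is $G$, and any $Z$ works). Then $g_x\cap Z=\{x\}$ for all
  $x\in X$, so $X\subseteq X(Z)$. Conversely, if $g\cap Z=\{v\}$, then
  $v\in X$, because $X\subseteq Z$ intersects~$g$. Hence $X(Z)=X$.
\end{proof}

\subsection{Small Hyperedges}

Call an instance \emph{normalized} if $B\le n$, if all hyperedges have size
exactly $d\le L^2$, and if there are at least $k$ isolated vertices. Any
instance with $B\le n$ and $d\le L^2$ can be normalized: add $d+k$ new
vertices and enlarge each hyperedge $e$ by the first $d-|e|$ of them. A
representing set of the enlarged hyperedges yields one of the original
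hyperedges. Because of the isolated vertices, in a normalized instance we
only need to consider sets $X$ of size exactly~$k$.

For small $d$, sampling vertices makes $k$ small as well.

\begin{lemma}[Sampling Vertices]\label{lem-small-d}
  For normalized instances with $d\le L^{0.1}$ and $k\ge L^{0.5}$, we can
  compute a representing set of size at most $(1+O(L^{-0.1}))B$.
\end{lemma}

\begin{proof}
  Let $\sigma\le1$ be the power of two for which $\mu=\sigma k$ lies in
  $[L^{0.5},2L^{0.5})$, and let $k'=\lfloor(1+L^{-0.2})\mu\rfloor$. Note that
  $\sigma^d\ge(d/k)^d\ge1/B\ge1/n$. For a schedule, let
  $W=\{v\mid t(v)<\sigma\}$. The schedule \emph{marks} the hyperedges that
  are $k'$-essential in $\{f\in E\mid f\subseteq W\}$. Since
  $(k'+d)^{k'}\le n$, Lemma~\ref{lem-exact} computes all marks. We keep $e$
  if
  \[
    \Pr[e\text{ is marked}]\gtrsim(1-2L^{-0.1})\,\sigma^d.
  \]

  Let $e$ be the first hyperedge missed by a set $X$ of size~$k$. It is
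  marked whenever $e\subseteq W$ and $|X\cap W|\le k'$. The indicator of this
  event is at least
  \[
    \one[e\subseteq W]\cdot\Bigl(1-\frac{(|X\cap W|-\mu)^2}{(L^{-0.2}\mu)^2}\Bigr).
  \]
  This function has weight $O(n^2)$ and ideal expectation at least
  $\sigma^d(1-L^{0.4}/\mu)\ge\sigma^d(1-L^{-0.1})$. By~\eqref{eq-weight} we
  keep~$e$, so the kept hyperedges represent~$E$.

  The number of hyperedges marked by one schedule is at most
  \[
    \binom{k'+d}{d}\le\frac{(k'+d)^d}{d!}
    \le(1+2L^{-0.2})^d\,\frac{\sigma^dk^d}{d!}\le(1+O(L^{-0.1}))\,\sigma^dB.
  \]
  Every kept hyperedge is marked with probability at least
  $(1-O(L^{-0.1}))\sigma^d$, and the size bound follows.
\end{proof}

\section{Random Orders and Pseudo-Random Orders}\label{sec-orders}

\paragraph*{The Difficulty: Both Parameters Can Be Large.}

Suppose that $k=d$ and that $n$ is polynomial in $B\approx4^k$. Then
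$(k+d)^k$ is superpolynomial, so we cannot afford Lemma~\ref{lem-exact}. The
proof of Lemma~\ref{lem-small-d} does not help either: it needs
$|X\cap W|$ to be concentrated within a factor of $1+o(1/d)$ and thus does
not push $k$ below~$d^2$. We need a reason for deleting a hyperedge that can
be checked without solving a hitting set problem.

\paragraph*{The Solution: Races Between Hyperedges.}

Write $A\prec X$ if $t(A)<t(x)$ for all $x\in X$. If a set $X$ of size $k$
misses $e$ and hits $S$, then $e\prec X$ implies $t(e)<t(f)$ for all
$f\in S$. The ideal probability of $e\prec X$ is at least $1/B$. So if $e$ is
ahead of all of $S$ with a smaller probability, no such $X$ exists. The
following lemma lets us run this test on schedules.

\begin{lemma}[Precedence Lemma]\label{lem-prec}
  Let $A$ and $X$ be disjoint non-empty vertex sets with
  $Q=\binom{|A|+|X|}{|A|}\le n^3$. Then
  $\bigl|\Pr[A\prec X]-1/Q\bigr|\le2^{-\min(|A|,|X|)}/Q$.
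\end{lemma}

\begin{proof}
  The only property of schedules that we use is~\eqref{eq-weight}. It
  survives complementing all digits, which reverses the order of the times.
  We may therefore assume $a=|A|\le b=|X|$. Then
  \[
    2^a\le(1+b/a)^a\le Q\le(6b/a)^a,
  \]
  and $X$ has at most $\binom{ca+b}{b}\le Q^c$ subsets of size at most $ca$.
  Let $\delta=2^{-a}/10$. We choose large absolute integer constants
  $c_1,c_2,c_3,c_4$, in this order. All weights below are $n^{O(1)}$ and all
  error tolerances are $n^{-O(1)}$, with absolute exponents. The error
  in~\eqref{eq-weight} is therefore absorbed by choosing $C$ last. Only
  $O(\log n)$ digits of each time will be inspected.

  Let $\sigma$ be the largest power of two with
  $\sigma\le\min(1,2c_1a/b)$. Then $1/Q\le\sigma^a\le(12c_1)^a/Q$. Let
  $Z=\{x\in X\mid t(x)<\sigma\}$. We first bound three bad events.

  \emph{Late outcomes: $A\prec X$ and $t(A)\ge\sigma$.} This requires
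  $\sigma<1$ and hence $\sigma b>c_1a$. There is a power of two
  $\tau\in[\sigma,1/2]$ with $\tau\le t(A)<2\tau$, and for it the number $Y$
  of $x\in X$ with $t(x)<\tau$ is zero. With $\mu=\tau b$, the indicator of
  being late with this $\tau$ is at most
  \[
    \one[t(A)<2\tau]\cdot\bigl((Y-\mu)/\mu\bigr)^{4a}.
  \]
  This function has weight at most $(1+b/\mu)^{4a}\le Q^4$. By
  Fact~\ref{fact-moment} and $\mu\ge a$, its ideal expectation is at most
  \[
    \Bigl(\frac{2\mu}{b}\Bigr)^a\Bigl(\frac{20c_0a}{\mu}\Bigr)^{2a}
    \le\frac1Q\Bigl(\frac{4800c_0^2a}{\mu}\Bigr)^a.
  \]
  As $\tau$ runs through its values, $\mu$ starts above $c_1a$ and doubles.
  For large $c_1$, late outcomes thus have probability at most $\delta/Q$
  under both distributions.

  \emph{Crowded outcomes: $t(A)<\sigma$ and $|Z|>c_2a$.} The union bound
  over the subsets of $X$ of size $c_2a$ has weight at most $Q^{c_2}$ and
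  ideal expectation at most $\sigma^a(6c_1/c_2)^{c_2a}$. For large $c_2$,
  crowded outcomes have probability at most $\delta/Q$ under both
  distributions.

  \emph{Aborted outcomes.} If $t(A)<\sigma$ and $|Z|\le c_2a$, we search for
  the $a$th smallest time in $A\cup Z$. At first all these vertices are
  candidates, and their first $\log_2(1/\sigma)$ digits are known to be zero.
  While there are at least two candidates, we read the next digit of each.
  This determines the next digit of the $a$th smallest time, and we retain
  the candidates that agree with it. When one candidate is left, we know $a$
  vertices that come strictly before all others, so we know whether
  $A\prec X$. We \emph{abort} before any round that would bring the total
  number of digits read above $c_3a$.

  Under the ideal distribution, a round with $j\ge2$ candidates retains
  either the heads or the tails among $j$ fair coins. Their number $j'$
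  satisfies
  \[
    \Ex^*\bigl[1.1^j\,5^{j'}\bigr]\le1.1^j\cdot2\cdot3^j\le5^j.
  \]
  So $1.1^{\text{digits read}}\cdot5^{\text{candidates}}$ is a
  supermartingale for the search without the abort rule. The ideal
  probability of an aborted outcome is therefore at most
  $\sigma^a5^{(c_2+1)a}1.1^{-c_3a}$, which is at most $\delta/Q$ for
  large~$c_3$.

  Now partition the outcomes with $t(A)<\sigma$ and $|Z|\le c_2a$ into
  \emph{cells,} according to $Z$ and the digits read. A cell is the
  intersection of a subcube on $A\cup Z$ with the event $Y'=0$, where $Y'$
  counts the $x\in X\setminus Z$ with $t(x)<\sigma$. The subcube has ideal
  probability at least $\sigma^{(c_2+1)a}2^{-c_3a}\ge Q^{-O(1)}$. If
  $\sigma=1$, then $Z=X$ and the cell is this subcube. Otherwise
  $\Pr^*[Y'=0]\ge(1-\sigma)^b\ge16^{-c_1a}$. By the Bonferroni inequalities,
  $\one[Y'=0]$ lies between the sums $\sum_{i\le D}(-1)^i\binom{Y'}{i}$ for
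  $D=c_4a-1$ and $D=c_4a$. These have weight at most $Q^{c_4}$, and for large
  $c_4$ their ideal expectations differ by at most
  \[
    \binom{b}{c_4a}\sigma^{c_4a}\le(6c_1/c_4)^{c_4a}\le\tfrac{\delta}{2}\,16^{-c_1a}.
  \]
  Multiply both sums by the indicator of the subcube, which is ideally
  independent of $Y'$, and apply~\eqref{eq-weight}. We find that every cell
  has $1\pm\delta$ times its ideal probability.

  Since $\Pr^*[A\prec X]=1/Q$, the cells in which the search establishes
  $A\prec X$ have total ideal probability between $(1-3\delta)/Q$ and $1/Q$.
  Every other outcome with $A\prec X$ is late, crowded, or aborted. Hence
  \[
    (1-\delta)(1-3\delta)\le Q\cdot\Pr[A\prec X]\le(1+\delta)^2+2\delta.\qedhere
  \]
\end{proof}

\section{The Kernelization for Large Parameters}\label{sec-large}

In this section we use the parameters
\[
  z=\lfloor(\log_2L)^{1/14}\rfloor,\qquad r=\lceil d^{0.6}\rceil,\qquad
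  R=\lceil d^{0.7}\rceil.
\]

\begin{theorem}[Large Parameters]\label{thm-large}
  For normalized instances with $d>L^{0.1}$ and $k>d^{0.9}$, we can compute a
  representing set of size at most $(1+O(1/z))B$.
\end{theorem}

The proof has five steps. The first two replace $E$ by representing subsets
with useful properties. The third establishes locality. The fourth describes
a deletion process with many rounds, and the fifth evaluates it in constant
depth.

We record some consequences of the assumptions. Any fixed power of $z$ is
smaller than any fixed positive power of $d$ or $L$. Next,
\begin{equation}\label{eq-budget}
  R\log(k+d)=O(L^{0.97}).
\end{equation}
Indeed, if $k\ge d^2$, then $L\ge\log B\ge\frac d2\log k$, so the left side is
$O(Ld^{-0.3})$. If $k<d^2$, it is $O(d^{0.7}\log d)$, while
$L\ge\min(k,d)\ge d^{0.9}$. Finally, let
\[
  \rho_j=B\Big/\binom{k+d+j}{k}=\prod_{i=1}^j\frac{d+i}{k+d+i}.
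\]
Since $\binom{k+3d}{k}\le B^3\le n^3$ and $\min(k,d)\ge L^{0.09}\ge z$, the
Precedence Lemma gives
\begin{equation}\label{eq-prec}
  \Pr[A\prec X]=(1\pm1/z)\,\rho_j/B
  \quad\text{for disjoint $A,X$ with $|X|=k$, $|A|=d+j$, $0\le j\le2d$.}
\end{equation}

\paragraph*{Step 1: Balls Can Be Made Small.}

The \emph{distance} of two hyperedges $e$ and $f$ is
$|e\setminus f|=|f\setminus e|$. This is a metric. The \emph{ball} of a
hyperedge consists of all hyperedges at distance at most $R$ from it.

\begin{lemma}\label{lem-balls}
  We can compute a representing set in which every ball has size
  $2^{O(L^{0.97})}$.
\end{lemma}

\begin{proof}
  Let $\theta$ be the power of two in $(\frac1{8k},\frac1{4k}]$ and let
  $W=\{v\mid t(v)<\theta\}$. By~\eqref{eq-budget}, $\theta^R\ge1/n$. Say that
  $e$ \emph{passes for} a set $A\subseteq e$ if
  \[
    \Pr[e\text{ is the first hyperedge contained in }A\cup W]\gtrsim\theta^R/2.
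  \]
  We keep $e$ if it passes for $e\cap g$ for every $g\in E$ in its ball.

  Let $e$ be the first hyperedge missed by a set $X$ of size $k$, and let
  $A\subseteq e$ with $|e\setminus A|\le R$. The displayed event occurs
  whenever $e\setminus A\subseteq W$ and $X\cap W=\emptyset$. Its indicator is
  thus at least $\one[e\setminus A\subseteq W]\,(1-|X\cap W|)$, which has
  weight at most $k+1$ and ideal expectation at least $\frac34\theta^R$. So
  $e$ is kept, and the kept hyperedges represent~$E$.

  For fixed $A$, the events belonging to different $e$ are disjoint, so at
  most $4\theta^{-R}$ hyperedges pass for~$A$. A kept hyperedge in the ball of
  $g$ passes for one of the at most $(d+1)^R$ sets that arise from $g$ by
  removing at most $R$ vertices. The ball therefore contains at most
  $4(8k(d+1))^R$ kept hyperedges, and we apply~\eqref{eq-budget}.
\end{proof}

We replace $E$ by this set. Later deletions only make the balls smaller.

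\paragraph*{Step 2: The Excess Can Be Reduced to Its Logarithm.}

For a schedule and a set $S\subseteq E$, let
\[
  \Lambda(S)=\{e\in E\mid t(e)<t(f)\text{ for all }f\in S\}.
\]
We will repeatedly use the following observation:
\begin{equation}\label{eq-lead}
  \text{if $X$ hits $S$ and $A\prec X$, then every hyperedge $e\subseteq A$
    lies in $\Lambda(S)$.}
\end{equation}
Fix a prime $p\in(n^2,2n^2]$ and let $h$ be a random polynomial of degree at
most $7$ over $\mathbb Z_p$. For $0\le i\le L$ let
$S_i=\{e\in E\mid h(e)<2^{-i}p\}$. Thus $E=S_0\supseteq S_1\supseteq\cdots$,
the values $h(e)$ are $8$-wise independent, and a hyperedge lies in $S_i$ with
a probability between $2^{-i}$ and $2^{1-i}$.

\begin{lemma}\label{lem-sample}
  For every fixed schedule and every $i<L$, we have
  $\Ex_h|\Lambda(S_i)|^3=O(8^i)$ and $\Ex_h|S_i\cap\Lambda(S_{i+1})|=O(1)$.
\end{lemma}

\begin{proof}
  List the hyperedges as $e_1,e_2,\dots$ with $t(e_1)\le t(e_2)\le\cdots$. If
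  $|\Lambda(S_i)|\ge j$, then none of $e_1,\dots,e_j$ is in $S_i$. By
  Fact~\ref{fact-moment} with $m=8$, this has probability
  $O(\min(1,(2^i/j)^4))$. Multiplying by $3j^2$ and summing over $j$ gives the
  first claim.

  For $e_j\in S_i\cap\Lambda(S_{i+1})$ we need $e_j\in S_i$ and
  $e_1,\dots,e_{j-1}\notin S_{i+1}$. Given $h(e_j)$, the other values are still
  $4$-wise independent. So this has probability
  $2^{1-i}\cdot O(\min(1,(2^i/j)^2))$, and the sum over $j$ is $O(1)$.
\end{proof}

\begin{lemma}[Logarithmic Reduction]\label{lem-log}
  Given $x\in\{2,\dots,n\}$ with $|E|\le xB$, we can compute a representing set
  of size $O(B\log x)$.
\end{lemma}

\begin{proof}
  Let $I=\lceil\log_2x\rceil$ and
  \[
    E_h=S_I\cup\bigcup_{i<I}\bigl\{e\in S_i\bigm|
    \Pr[e\in\Lambda(S_{i+1})]\gtrsim1/(2B)\bigr\}.
  \]
  Suppose that a set $X$ of size $k$ hits $E_h$, but not~$E$. Then for some
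  $i<I$ it hits $S_{i+1}$ and misses some $e\in S_i$. By~\eqref{eq-prec}
  and~\eqref{eq-lead} we get $e\in E_h$, a contradiction. So every $E_h$
  represents~$E$. Moreover,
  \[
    |E_h|\le|S_I|+4B\sum_{i<I}\Ex|S_i\cap\Lambda(S_{i+1})|.
  \]
  By Lemma~\ref{lem-sample}, the average over $h$ is at most $2B+O(BI)$. We try
  all choices of~$h$.
\end{proof}

Three applications, starting with $x=n$, leave $O(B\log\log L)$ hyperedges.
From now on we may thus assume $|E|\le zB$.

\paragraph*{Step 3: Races Are Local.}

Sample once more from the current set $E$. Take the $i$ with
$z^2\le2^i<2z^2$, write $\Lambda=\Lambda(S_i)$, and let
\[
  F=S_i\cup\bigl\{e\in E\bigm|
  \Ex\bigl[\one[e\in\Lambda]\,|\Lambda|^2\bigr]\gtrsim z^7/B\bigr\}.
\]
The test is computable, as it counts triples of a schedule and two hyperedges.
We have $|F|\le|S_i|+2Bz^{-7}\,\Ex|\Lambda|^3$. By Lemma~\ref{lem-sample} this
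is $O(B/z)$ on average, so by trying all choices we can fix an $h$ with
$|F|=O(B/z)$. All of $F$ will be part of the output. The other hyperedges are
called \emph{light.} They satisfy
\begin{equation}\label{eq-light}
  \Ex\bigl[\one[e\in\Lambda]\,|\Lambda|^2\bigr]<z^7/B.
\end{equation}

\begin{definition}[Rivals and Support]
  The \emph{rivals} of a light hyperedge $e$ under a schedule are the
  $f\in E\setminus\{e\}$ with $t(f)\le t(e)$. The schedule is \emph{local
  for~$e$} if $e\in\Lambda$, if $|\Lambda|\le z^4$, and if all rivals have
  distance at most $r$ from~$e$. For $S\subseteq E$ let
  \[
    \supp(e,S)=B\cdot\Pr[\text{the schedule is local for $e$ and no rival of
      $e$ is in $S$}].
  \]
\end{definition}

Under a schedule that is local for $e$, all rivals lie in $\Lambda$, so there
are at most $z^4$ of them. The third item of the next lemma says that we lose
almost nothing by ignoring the other schedules.

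\begin{lemma}[Locality Lemma]\label{lem-local}
  Let $e$ be light and let $S$ be a set of light hyperedges.
  \begin{enumerate}
  \item $\supp(e,\emptyset)\le z^7$.
  \item $\sum_{f\in S}\supp(f,S)\le B$.
  \item If a set $X$ of size $k$ hits $F\cup S$ and misses $e$, then
    $\supp(e,S)\ge1-3/z$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first item follows from~\eqref{eq-light}. For the second, note that of
  any two members of $S$, one is a rival of the other. So each schedule
  contributes to at most one summand.

  For the third item, consider the event $e\prec X$, which has probability at
  least $(1-1/z)/B$. It implies $e\in\Lambda$ by~\eqref{eq-lead}. It also
  implies that every rival $f$ is missed by $X$, so that $f\notin S$, and that
  $e\cup f\prec X$. By~\eqref{eq-light}, the probability of $e\in\Lambda$ and
  $|\Lambda|>z^4$ is at most $1/(zB)$. Let $\Phi$ be the set of hyperedges $f$
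  that are missed by $X$ and have distance $j_f>r$ from~$e$. It remains to show
  \begin{equation}\label{eq-far}
    \sum_{f\in\Phi}\Pr[e\cup f\prec X]\le\frac1{zB}.
  \end{equation}

  The reason is that these events are so strongly correlated that
  \eqref{eq-light} would fail if they were not rare. For $r\le j,j'\le d$ we
  have
  \[
    \frac{\rho_{j+j'}}{\rho_j\,\rho_{j'}}
    =\prod_{i=1}^{j'}\Bigl(1+\frac{jk}{(d+i)(k+d+j+i)}\Bigr)
    \ge\frac{r^2k}{2d(k+3d)}\ge\frac{d^{0.1}}8,
  \]
  where the last step uses $k>d^{0.9}$. For $f,g\in\Phi$, possibly equal, the
  set $e\cup f\cup g$ has at most $d+j_f+j_g$ elements, and
  $e\cup f\cup g\prec X$ implies $e,f,g\in\Lambda$. As $\rho_j$ decreases
  in~$j$, we obtain from \eqref{eq-light} and~\eqref{eq-prec}
  \[
    z^7>B\sum_{f,g\in\Phi}\Pr[e\cup f\cup g\prec X]
    \ge\frac12\sum_{f,g\in\Phi}\rho_{j_f+j_g}
    \ge\frac{d^{0.1}}{16}\Bigl(\sum_{f\in\Phi}\rho_{j_f}\Bigr)^2.
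  \]
  By the upper bound in~\eqref{eq-prec}, the left side of~\eqref{eq-far} is at
  most $2\sum_f\rho_{j_f}/B\le8z^{3.5}d^{-0.05}/B$. This is less than $1/(zB)$.
\end{proof}

\paragraph*{Step 4: Few Rounds of Deletions Suffice.}

Let $T=z^{13}$. We color the hyperedges by
$\chi(e)=((\alpha e+\alpha')\bmod p)\bmod T$ for random
$\alpha,\alpha'\in\mathbb Z_p$. Two distinct hyperedges get the same color with
probability at most $2/T$. We go through the colors in increasing order and
decide which light hyperedges \emph{survive.} If $U$ is the set of survivors,
then the light hyperedges of other colors that are still present when we examine
$e$ form the set
\[
  S_U(e)=\{f\in U\mid\chi(f)<\chi(e)\}\cup\{f\text{ light}\mid\chi(f)>\chi(e)\}.
\]
Our decisions will be based on estimates and may be wrong. We therefore check
all of them afterwards, in parallel, and output
\[
  K(U)=F\cup U\cup\{e\text{ light}\mid\supp(e,S_U(e))\gtrsim1-3/z\}.
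\]

\begin{lemma}\label{lem-sound}
  For every $\chi$ and every set $U$ of light hyperedges, $K(U)$ represents~$E$.
\end{lemma}

\begin{proof}
  Suppose that a set $X$ of size $k$ hits $K(U)$, but not~$E$. Among the
  hyperedges it misses, all of which are light, let $e$ have the largest color.
  Then $X$ hits $F\cup S_U(e)$. The Locality Lemma yields $e\in K(U)$, a
  contradiction.
\end{proof}

The estimates have to use few random bits and to inspect few other hyperedges.
For each $e$, let $q_e$ be the least modulus for which the members of the ball
of $e$ have distinct residues. We call these residues their \emph{names relative
to~$e$.} By Lemma~\ref{lem-balls} and Fact~\ref{fact-hash}, names have
$O(L^{0.97})$ bits. Consider the sets $J$ of at most $z^4$ hyperedges at distance
at most $r$ from a light hyperedge~$e$. Written as sorted lists of names, they
have distinct codes below a common bound $N=2^{O(z^4L^{0.97})}$. Let
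\[
  w(e,J)=B\cdot\Pr[\text{the schedule is local for $e$ and the set of rivals
    of $e$ is $J$}],
\]
so that $\supp(e,S)=\sum_{J\cap S=\emptyset}w(e,J)$.

We compute approximations $\tilde w(e,J)=(1\pm1/L)\,w(e,J)$ and give $e$ the
\emph{tickets} $(J,j)$ for $0\le j<\lfloor NL\,\tilde w(e,J)\rfloor$. A ticket
$(J,j)$ \emph{avoids} $S$ if $J\cap S=\emptyset$. By the first item of the
Locality Lemma, $e$ has at most $2z^7NL$ tickets and, for every $S$,
\begin{equation}\label{eq-tickets}
  \Bigl|\frac{\text{number of tickets of $e$ avoiding $S$}}{NL}-\supp(e,S)\Bigr|
  \le\frac{z^7+1}{L}\le\frac1{2z}.
\end{equation}
Encode the tickets of each $e$ by distinct residues modulo a common prime $p'$
with $NL\le p'\le2^{O(z^4L^{0.97})}$. For each color $i$, independently choose a
random affine map $g_i$ over $\mathbb Z_{p'}$. A ticket $y$ of $e$ is
\emph{drawn} if $g_{\chi(e)}(y)<p'z^{12}/(NL)$. The tickets of $e$ are drawn
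pairwise independently, with a common probability $\pi$ that satisfies
$z^{12}\le\pi NL\le2z^{12}$. Call $e$ \emph{overloaded} if more than $z^{21}$ of
its tickets are drawn.

We now define $U$ by induction on the color. For a light hyperedge $e$ let
\[
  \est(e)=\frac{\text{number of drawn tickets of $e$ avoiding $S_U(e)$}}{\pi NL},
\]
and let
\begin{equation}\label{eq-rule}
  e\in U\iff\text{$e$ is overloaded or }\est(e)\ge1-5/z.
\end{equation}

\begin{lemma}\label{lem-size}
  The average of $|K(U)|$ over $\chi,g_0,\dots,g_{T-1}$ is at most
  $(1+O(1/z))B$.
\end{lemma}

\begin{proof}
  Call a light $e$ \emph{accurate} if it is not overloaded and
  $|\est(e)-\supp(e,S_U(e))|\le1/z$. Fix $\chi$ and all $g_i$ with $i<\chi(e)$.
  This fixes $S_U(e)$, while $g_{\chi(e)}$ is still random. The variance of
  $\est(e)$ is at most $2z^7/(\pi NL)\le2z^{-5}$, and the expected number of
  drawn tickets is at most $4z^{19}$. By~\eqref{eq-tickets} and the inequalities
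  of Chebyshev and Markov, $e$ is inaccurate with probability at most
  $8z^{-3}+4z^{-2}$. Since $|E|\le zB$, on average $O(B/z)$ hyperedges are
  inaccurate.

  An accurate $e\notin U$ has $\supp(e,S_U(e))<1-4/z\le(1-1/L)(1-3/z)$, so it is
  not in $K(U)$. An accurate $e\in U$ has $\supp(e,S_U(e))\ge1-6/z$. Let
  \[
    \clash(e)=B\cdot\Pr[\text{the schedule is local for $e$ and some rival of
      $e$ has color $\chi(e)$}].
  \]
  All members of $U\setminus S_U(e)$ have color $\chi(e)$, so an accurate
  $e\in U$ satisfies $\supp(e,U)+\clash(e)\ge1-6/z$. By the second item of the
  Locality Lemma, the number of accurate members of $U$ is at most
  \[
    \frac{B+\sum_{e\text{ light}}\clash(e)}{1-6/z}.
  \]
  The average of $\clash(e)$ over $\chi$ is at most
  $\supp(e,\emptyset)\cdot z^4\cdot2/T\le2z^{-2}$, so the average of the sum is
  at most $2B/z$. Adding $F$ and the inaccurate hyperedges proves the claim.
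\end{proof}

\paragraph*{Step 5: All Rounds Can Be Computed at Once.}

\begin{lemma}[Collapsing Lemma]\label{lem-collapse}
  Given $\chi,g_0,\dots,g_{T-1}$, we can compute $U$ in a depth that does not
  depend on~$T$.
\end{lemma}

\begin{proof}
  The drawn tickets and the overloaded hyperedges do not depend on $U$, so we
  compute them first. Say that a light $e$ \emph{depends on} a light $f$ if $e$
  is not overloaded, $\chi(f)<\chi(e)$, and $f\in J$ for some drawn ticket
  $(J,j)$ of~$e$. Once we know which of these $f$ are in $U$, we can evaluate
  rule~\eqref{eq-rule} for $e$ by counting up to $z^{21}\le L$.

  A hyperedge depends on at most $z^{25}$ others, each at distance at most $r$,
  and chains of dependencies have fewer than $T$ steps. The hyperedges reachable
  from $e$ by such chains therefore lie within distance $Tr\le R$ of $e$, so they
  all have names relative to~$e$. Since $z^{14}\le\log_2L$, their number is at
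  most
  \[
    T\cdot z^{25T}=2^{O(z^{13}\log z)}\le L^{0.01}.
  \]

  To decide whether $e\in U$, we try all lists of at most $L^{0.01}$ names
  relative to $e$, with one bit attached to each name. Such a list has
  $O(L^{0.98})$ bits. It is \emph{valid} if
  \begin{enumerate}
  \item its names denote distinct light hyperedges, one of which is $e$,
  \item with each hyperedge it contains all those on which that hyperedge
    depends, and
  \item each bit is the result of rule~\eqref{eq-rule} when membership in $U$ is
    read off the bits of the list.
  \end{enumerate}
  Every name is decoded directly from $e$, so all entries can be checked in
  parallel in constant depth. The hyperedges reachable from $e$, with their true
  bits, form a valid list. By induction on the color, every bit of every valid
  list is true. Hence $e\in U$ if, and only if, some valid list gives $e$ the
  bit~$1$.
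\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-large}]
  Carry out Steps 1 to~3. The choices $\chi,g_0,\dots,g_{T-1}$ take
  $O(\log n)+O(Tz^4L^{0.97})=O(\log n)$ bits. For each of them we compute $U$ by
  Lemma~\ref{lem-collapse}, and then $K(U)$. All these sets represent $E$ by
  Lemma~\ref{lem-sound}. By Lemma~\ref{lem-size}, trying all choices yields one
  of size at most $(1+O(1/z))B$.
\end{proof}

We still have to check that the three algorithms cover all inputs.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  If $k=0$ or $d=0$, keep the first hyperedge, if there is one. Otherwise compute
  some $\tilde d\in[d,2d]$ by approximate counting. If
  $(k+\tilde d)^k\le n^{12}$, which requires $k\le12L$ and can thus be tested,
  output the at most $B$ essential hyperedges using Lemma~\ref{lem-exact}.

  So let $(k+\tilde d)^k>n^{12}$. If $k\le d^{0.9}$, then
  $(1+d/k)^{12}\ge2^2(d^{0.1})^{10}\ge k+\tilde d$ and hence
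  $B\ge(1+d/k)^k>n$. Consequently, $B\le n$ implies $k>d^{0.9}$. It then also
  implies $d^{0.9}\le\min(k,d)\le L$, so that $d\le L^2$, as well as $k\le n$. The
  circuit checks $d\le L^2$ and $k\le n$ and, if both hold, computes $d$ and $B$
  exactly by Fact~\ref{fact-count}. In this way it decides whether $B>n$. If so,
  it outputs $E$, which has fewer than $B$ elements.

  Otherwise it normalizes the instance. If $d>L^{0.1}$, Theorem~\ref{thm-large}
  applies. If $d\le L^{0.1}$, then $(k+\tilde d)^k>n^{12}$ forces $k\ge L^{0.5}$,
  and Lemma~\ref{lem-small-d} applies. In every case the output has at most
  $(1+O(1/z))B$ hyperedges, and $z=\Theta((\log\log n)^{1/14})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
  Instances with $k=0$ or $d=0$ are trivial. For the others we have $k,d<B$, and
  the output of Theorem~\ref{thm-main} uses $O(B)$ rows and $O(B^2)$ columns of
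  the incidence matrix. We renumber the used rows, and likewise the used columns,
  as follows. If there are $M\le L$ of them, we use their ranks. If $M>L$, we use
  their residues for the least modulus that separates them, which is
  $O(M^2L)=O(M^3)$ by Fact~\ref{fact-hash}. Unused positions become absent rows
  and isolated vertices.
\end{proof}

\section{Lower Bounds}\label{sec-lower}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
  For the first item, take all $d$-subsets of a set $V$ of $k+d$ vertices. For
  each hyperedge $e$, the set $V\setminus e$ has size $k$ and misses only~$e$.

  For the second item, we may assume that $k$ is large. On the same $V$, we use a
  standard construction of a sparse family $\mathcal X$ of $k$-sets such that
  every $(k+1)$-set contains a member of $\mathcal X$; compare~\cite{FranklR85}.
  Let $q=\lfloor k/(2\ln k)\rfloor$ and label the vertices randomly with elements
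  of~$\mathbb Z_q$. Put a $k$-set into $\mathcal X$ if its labels sum to zero or
  if some label does not occur in it. A $(k+1)$-set with label sum $s$ either has
  a vertex labeled $s$, which we can remove, or lacks the label~$s$. In both cases
  it contains a member of~$\mathcal X$. For some labeling we have
  \[
    |\mathcal X|/B\le1/q+q(1-1/q)^k=O(\log k/k).
  \]
  Let $H$ have the hyperedges $V\setminus X$ for all $k$-sets $X\notin\mathcal X$.
  A $k$-set hits $H$ exactly if it is in~$\mathcal X$. Let $H'$ have the same
  size-$k$ hitting sets. Each $k$-set $X\notin\mathcal X$ misses some hyperedge
  $e'$ of~$H'$. If $e'$ were a proper subset of $V\setminus X$, then
  $V\setminus e'$ would contain a member of $\mathcal X$, which would miss~$e'$.
  So $e'=V\setminus X$, and $H'$ contains all $B-|\mathcal X|$ hyperedges of~$H$.

  For the third item, suppose that for some $c$ and all large $n$ every output has
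  at most $(1+(\log n)^{-c})B$ hyperedges. We compute the majority of a string
  $y\in\{0,1\}^w$ for large even~$w$. Let $q=2^{\lceil w^{1/c}\rceil+1}$, let $V$
  consist of $w$ blocks of $q$ vertices, and let $J$ be the union of the blocks
  $i$ with $y_i=1$. The incidence matrix has a row for every $d$-subset of $V$, and
  the subsets of $J$ are flagged as present. Let $k=qw/2$. The length of this
  instance satisfies $q\le n\le q^{O(1)}$, so $(\log n)^{-c}<1/w$. We compute the
  output $H'$ and test whether for every $d$-set $e\subseteq J$ there is a
  hyperedge $e'$ of $H'$ with $e'\cap J=e$.

  If $y$ has at most $w/2$ ones, then $|J|\le k$. For a $d$-set $e\subseteq J$, the
  set $J\setminus e$ is not a hitting set, so it misses some hyperedge $e'$
  of~$H'$. Adding any $v\in e$ turns it into a size-$k$ hitting set, so $v\in e'$.
  Hence the test succeeds. If $y$ has more than $w/2$ ones, the number of $d$-sets
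  in $J$ is at least
  \[
    \binom{k+q}{d}\ge\frac{k+q}{k+d}\,B\ge(1+1/w)B,
  \]
  using $q\ge4d$. This exceeds the number of hyperedges of $H'$, so the test fails.

  We have obtained majority circuits of size $2^{O(w^{1/c})}$ whose depth $\Delta$
  does not depend on~$c$. Such circuits need size
  $2^{\Omega(w^{1/(\Delta-1)})}$~\cite{Hastad86}, a contradiction for
  $c\ge\Delta$.
\end{proof}

\section{Conclusion}

When the size-$k$ hitting sets are to be preserved by a subhypergraph, constant
parallel time achieves the optimal number $\binom{k+d}{d}$ of hyperedges up to a
factor of $1+o(1)$, and it cannot achieve this number exactly. Our representing
sets are precisely the $k$-representative families of~\cite{FominLPS16} for set
systems, so the same conclusion holds for computing those.

We have not determined the lower-order term. Our circuits have a relative excess of
$O((\log\log n)^{-1/14})$, while the lower bound leaves room for $(\log n)^{-c}$ for
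every constant~$c$. The bottleneck is the Collapsing Lemma, in which the history of
a hyperedge grows exponentially with the number of rounds. Our constants are also
far too large for any practical use. Finally, the third lower bound rests only on
the inability of $\AC$-circuits to count. It would be interesting to know whether
threshold circuits of constant depth can reach $\binom{k+d}{d}$ exactly.

\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{Ajtai93} M.~Ajtai. Approximate counting with uniform constant-depth
  circuits. In \emph{Advances in Computational Complexity Theory}, pages 1--20.
  AMS, 1993.

\bibitem{AlonGHP92} N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta. Simple
  constructions of almost $k$-wise independent random variables. \emph{Random
  Structures Algorithms}, 3(3), 1992.

\bibitem{AlonYZ95} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM},
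  42(4), 1995.

\bibitem{BannachST20} M.~Bannach, M.~Skambath, and T.~Tantau. Kernelizing the
  hitting set problem in linear sequential and constant parallel time. In
  \emph{SWAT}, LIPIcs 162, pages 9:1--9:16, 2020.

\bibitem{BannachT18} M.~Bannach and T.~Tantau. Computing hitting set kernels by
  AC$^0$-circuits. In \emph{STACS}, 2018. arXiv:1801.00716.

\bibitem{BannachT18b} M.~Bannach and T.~Tantau. Computing kernels in parallel:
  Lower and upper bounds. In \emph{IPEC}, 2018. arXiv:1807.03604.

\bibitem{BarringtonIS90} D.~A.~M. Barrington, N.~Immerman, and H.~Straubing. On
  uniformity within NC$^1$. \emph{J. Comput. System Sci.}, 41(3), 1990.

\bibitem{BellareR94} M.~Bellare and J.~Rompel. Randomness-efficient oblivious
  sampling. In \emph{FOCS}, 1994.

\bibitem{Bollobas65} B.~Bollob\'as. On generalized graphs. \emph{Acta Math. Acad.
  Sci. Hungar.}, 16, 1965.

\bibitem{ChenHL25} X.~Chen, S.~Huang, and X.~Li. Explicit min-wise hash families
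  with optimal size. arXiv:2510.10431, 2025.

\bibitem{ChenFH17} Y.~Chen, J.~Flum, and X.~Huang. Slicewise definability in
  first-order logic with bounded quantifier rank. In \emph{CSL}, 2017.

\bibitem{Clarkson95} K.~L. Clarkson. Las Vegas algorithms for linear and integer
  programming when the dimension is small. \emph{J. ACM}, 42(2), 1995.

\bibitem{DellM14} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial
  sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM},
  61(4), 2014.

\bibitem{DurandLM07} A.~Durand, C.~Lautemann, and M.~More. A simple proof of the
  polylog counting ability of first-order logic. \emph{SIGACT News}, 38(4), 2007.

\bibitem{EvenGLNV98} G.~Even, O.~Goldreich, M.~Luby, N.~Nisan, and
  B.~Veli\v{c}kovi\'c. Efficient approximation of product distributions.
  \emph{Random Structures Algorithms}, 13(1), 1998.

\bibitem{FafianieK15} S.~Fafianie and S.~Kratsch. A shortcut to (sun)flowers:
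  Kernels in logarithmic space or linear time. In \emph{MFCS}, 2015.
  arXiv:1504.08235.

\bibitem{FeigenblatPS11} G.~Feigenblat, E.~Porat, and A.~Shiftan. Exponential time
  improvement for min-wise based algorithms. In \emph{SODA}, 2011.

\bibitem{FlumG06} J.~Flum and M.~Grohe. \emph{Parameterized Complexity Theory}.
  Springer, 2006.

\bibitem{FominLPS16} F.~V. Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh.
  Efficient computation of representative families with applications in
  parameterized and exact algorithms. \emph{J. ACM}, 63(4), 2016.

\bibitem{Frankl82} P.~Frankl. An extremal problem for two families of sets.
  \emph{European J. Combin.}, 3, 1982.

\bibitem{FranklR85} P.~Frankl and V.~R\"odl. Lower bounds for Tur\'an's problem.
  \emph{Graphs Combin.}, 1, 1985.

\bibitem{FredmanKS84} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a
  sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3), 1984.

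\bibitem{Hastad86} J.~H{\aa}stad. Almost optimal lower bounds for small depth
  circuits. In \emph{STOC}, 1986.

\bibitem{HesseAB02} W.~Hesse, E.~Allender, and D.~A.~M. Barrington. Uniform
  constant-depth threshold circuits for division and iterated multiplication.
  \emph{J. Comput. System Sci.}, 65(4), 2002.

\bibitem{Indyk01} P.~Indyk. A small approximately min-wise independent family of
  hash functions. \emph{J. Algorithms}, 38(1), 2001.

\bibitem{Kalai84} G.~Kalai. Intersection patterns of convex sets. \emph{Israel J.
  Math.}, 48, 1984.

\bibitem{Katona74} G.~O.~H. Katona. Solution of a problem of A.~Ehrenfeucht and
  J.~Mycielski. \emph{J. Combin. Theory Ser.~A}, 17, 1974.

\bibitem{KratschW20} S.~Kratsch and M.~Wahlstr\"om. Representative sets and
  irrelevant vertices: New tools for kernelization. \emph{J. ACM}, 67(3), 2020.

\bibitem{NguyenO08} H.~N. Nguyen and K.~Onak. Constant-time approximation
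  algorithms via local improvements. In \emph{FOCS}, 2008.

\bibitem{ShengX26} Z.~Sheng and M.~Xiao. A near-linear element-kernel for
  $d$-hitting set. arXiv:2609.06512, 2026.

\bibitem{Wang26} H.~Wang. Limited independence suffices for large-$k$ min-wise
  hashing. arXiv:2607.10255, 2026.

\end{thebibliography}

\end{document}
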